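\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs,enumerate,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
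\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{\mathsf p_\eps}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Xtr}{X_{\mathrm{tr}}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tdia}{\mathbin{\tilde\diamond}}
\newcommand{\ceqq}{\coloneqq}
\newcommand{\dett}{\operatorname{det}_2}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Sharp large deviations in critical spaces]{Sharp large deviations for stochastic evolution equations in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the small-noise asymptotics of rare event probabilities, including the prefactor, for semilinear parabolic stochastic evolution equations with gradient noise and critical nonlinearities in weighted $L^p$-spaces. We assume neither global well-posedness nor uniqueness or nondegeneracy of the optimal controls. For almost every threshold that is cheaper to reach than a blow-up, the probability is asymptotic to an explicit finite-dimensional Laplace integral. For analytic data it is asymptotic to $C\eps^{1-\alpha}|\log\eps|^m e^{-I/\eps^2}$. This applies to the two- and three-dimensional Navier--Stokes equations with transport noise. If the optimal controls form a nondegenerate manifold, we express $C$ through a Carleman--Fredholm determinant.
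\end{abstract}

\maketitle

\section{Introduction}

Small-noise large deviation principles are known for many stochastic PDEs, mostly through the weak convergence method \cite{BD}. For equations in Hilbert spaces with gradient noise and critical nonlinearities we refer to \cite{Th25,TV24}, and for recent uniform results to \cite{ST26}. With a view towards an $L^p$-theory, Theewis and Veraar \cite{TV26} proved maximal regularity for the linearized skeleton equation, in which the control acts as a critical perturbation that is unbounded in time.

A large deviation principle determines a probability only up to a factor $e^{o(\eps^{-2})}$. The purpose of this paper is to determine the probability itself. We consider
\begin{equation}\label{eq:SEE}
\mathrm du+Au\dd t=\big(F(u)+\eps^2F_1(u)\big)\dd t+\eps\,G(u)\dd W,\qquad u(0)=u_0,
\end{equation}
in the critical spaces of \cite{AV22a,AV22b,AV25}. The coefficient $G$ may have half the order of $A$, and $F_1$ leaves room for an It\^o--Stratonovich correction. Let $u_\eps$ be the maximal solution and $\sigma_\eps$ its lifetime. Given a smooth functional $\Phi$ of the path on $[0,T]$, we study
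\[
\pe(a)\ceqq\P\big(\sigma_\eps>T,\ \Phi(u_\eps)\ge a\big),\qquad \eps\downarrow0.
\]
Let $u^h$ solve the \emph{skeleton equation}
\begin{equation}\label{eq:skel}
u'+Au=F(u)+G(u)h,\qquad u(0)=u_0.
\end{equation}
The expected exponential rate of $\pe(a)$ is $I(a)\ceqq\inf\{\frac12\|h\|_{L^2}^2:\Phi(u^h)\ge a\}$. The minimizers are called \emph{instantons}.

For finite-dimensional diffusions with isolated nondegenerate minimizers, exact asymptotics go back to Azencott \cite{Az82,Az85} and Ben Arous \cite{BA88}. Degenerate minimizers have been treated for Gaussian integrals, sums of independent vectors, regular Wiener functionals and heat kernels \cite{Bo87,ER82,KS91,NS}. For stochastic PDEs, the closest results known to us are those of Rovira and Tindel \cite{RT00,RT01} on the one-dimensional heat equation and of Friz and Klose \cite{FK22} on the generalized parabolic Anderson model. These concern nondegenerate minimizers and noise coefficients of order zero. For fluid equations, prefactors are computed numerically from formulas derived in finite dimensions or by formal expansion \cite{SG25,SGG23,STGS23}. We know of no proof of these formulas for the Navier--Stokes equations or in the presence of gradient noise.

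There are two obstacles. First, the solution of \eqref{eq:SEE} is only defined in the It\^o sense, and it may blow up. No continuous dependence on an enhanced noise is available in this generality. Second, uniqueness and nondegeneracy of instantons can rarely be checked for a nonlinear PDE. They also fail in natural situations, since instantons may break a continuous symmetry of the problem, as observed numerically in \cite{SGMG22}. Our main result, Theorem \ref{thm:main}, overcomes both obstacles. It gives:
\begin{enumerate}[\rm (1)]
\item an asymptotic formula for $\pe(a)$ as a finite-dimensional integral, valid for almost every level $a$ below the blow-up threshold and for any set of instantons;
\item the exact form of the asymptotics for analytic data, again for any set of instantons;
\item the value of the constant when the instantons form a nondegenerate manifold.
\end{enumerate}

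\subsection{The Navier--Stokes equations with transport noise}
We first state a special case. Let $d\in\{2,3\}$, let $\bH^s$ be the space of divergence-free fields in $H^s(\mathbb T^d;\R^d)$, and let $\mathbf P$ be the Helmholtz projection. Consider
\begin{equation}\label{eq:NS}
\mathrm du=\big(\Delta u-\mathbf P\operatorname{div}(u\otimes u)+f\big)\dd t+\eps\sum_{k\ge1}\big(\mathbf P[(b_k\cdot\nabla)u]+g_k\big)\dd w^k,\qquad u(0)=u_0,
\end{equation}
with paths in the critical space $E=L^2(0,T;\bH^{d/2})\cap C([0,T];\bH^{d/2-1})$. Let $I_*$ be the infimum of $\frac12\|h\|^2_{L^2(0,T;\ell^2)}$ over all controls for which the skeleton equation has no solution in $E$. Put $a_*\ceqq\sup\{\Phi(u^h):\frac12\|h\|^2<I_*\}$.

\begin{theorem}\label{thm:NS}
Let $u_0\in\bH^{d/2-1}$, $f\in\bH^{d/2-2}$, $(g_k)\in\ell^2(\bH^{d/2-1})$ and $(b_k)\in W^{d-2,\infty}(\mathbb T^d;\ell^2(\R^d))$. If $d=3$, suppose that the equation without noise has a solution in $E$. Then $I_*>0$, and $I_*=\infty$ if $d=2$. Let $\Phi\colon E\to\R$ be real analytic. For almost every $a\in(\Phi(u^0),a_*)$ there are $C>0$, a rational $\alpha\ge0$ and an integer $m\ge0$ such that
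\[
\pe(a)=(C+o(1))\,\eps^{1-\alpha}\,|\log\eps|^m\,e^{-I(a)/\eps^2},\qquad\eps\downarrow0.
\]
\end{theorem}

For instance, $\Phi$ may be the energy at time $T$, the total dissipation, or a local average of the vorticity. In two dimensions the fields $b_k$ need only be bounded and measurable. In three dimensions, $\P(\sigma_\eps\le T)=o(\pe(a))$, so the asymptotics do not depend on how the solution is continued after a possible blow-up.

\subsection{Method}
We start from the Cameron--Martin shift and the stochastic Taylor expansion of \cite{Az82,BA88}, and add two ingredients.

The first is a Gaussian tail bound for stochastic convolutions in the maximal regularity norm (Lemma \ref{lem:tail}). We obtain it from the skeleton estimate of \cite{TV26} through F\"ollmer's entropy identity \cite{Fo85}, an approach to concentration also used in \cite{Le13}. It gives exponential integrability of the Taylor remainder without any pathwise theory.

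The second is a Gaussian penalty on finitely many Wiener integrals, in the spirit of Faddeev--Popov gauge fixing. Since the second variation is compact, the penalty splits an arbitrary set of instantons into a finite-dimensional family of nondegenerate problems. Table \ref{tab} summarizes the outcome.

\begin{table}[ht]
\centering
\caption{The prefactor at a regular level}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
 & Data & Instantons & $\pe(a)\,e^{I(a)/\eps^2}$\\ \hline
Th.\ \ref{thm:main}(1) & $C^3$ & arbitrary & integral over a subset of $\R^n$\\ \hline
Th.\ \ref{thm:main}(2) & analytic & arbitrary & $C\eps^{1-\alpha}|\log\eps|^m$\\ \hline
Th.\ \ref{thm:main}(3) & $C^3$ & nondegenerate $N$-manifold & $C\eps^{1-N}$ with explicit $C$\\ \hline
\end{tabular}
\end{table}

\section{The skeleton equation and its variations}\label{sec:skel}

\subsection{Setting}
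All spaces are real, and spectral notions refer to complexifications. Let $U$ be a separable Hilbert space and $W$ a cylindrical Brownian motion on $U$, with its augmented natural filtration $(\mathscr F_t)$. Fix $T\in(0,\infty)$ and put $\cH\ceqq L^2(0,T;U)$. For $k\in\cH$ we write $W(k)\ceqq\int_0^T(k,\mathrm dW)$. For an orthogonal projection $P$ onto the span of orthonormal vectors $e_1,\dots,e_n\in\cH$, we write $PW\ceqq\sum_iW(e_i)e_i$.

For Banach spaces $X_1\hookrightarrow X_0$, let $X_\beta\ceqq[X_0,X_1]_\beta$ and $\Xtr\ceqq(X_0,X_1)_{1-\frac{1+\kappa}p,p}$. With $w_\kappa(t)=t^\kappa$, set
\begin{gather*}
E_t\ceqq L^p(0,t,w_\kappa;X_1)\cap C([0,t];\Xtr),\qquad E\ceqq E_T,\\
\bF\ceqq L^p(0,T,w_\kappa;X_0),\qquad \bG\ceqq L^p(0,T,w_\kappa;\gamma(U,X_{1/2})),
\end{gather*}
where $\gamma(U,X_{1/2})$ is the space of $\gamma$-radonifying operators.

\begin{assumption}\label{ass}\
\begin{enumerate}[\rm (1)]
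\item $X_0$ is isomorphic to a closed subspace of an $L^q$-space with $q\in[2,\infty)$. The operator $A$ is invertible and has a bounded $H^\infty$-calculus of angle $<\pi/2$ on $X_0$, and $X_1=D(A)$. Either $p\in(2,\infty)$ and $\kappa\in[0,\frac p2-1)$, or $p=q=2$ and $\kappa=0$. Moreover, $u_0\in\Xtr$.
\item $F_1\colon X_1\to X_0$ is continuous and affine, and $G=B+G_0$ with $B\in\mathcal L(X_1,\gamma(U,X_{1/2}))$. There are finitely many $\rho_j>0$ and $\beta_j\in(1-\frac{1+\kappa}p,1)$ with $\frac{1+\kappa}p\le\frac{(1+\rho_j)(1-\beta_j)}{\rho_j}$ such that $F\colon X_1\to X_0$ and $G_0\colon X_1\to\gamma(U,X_{1/2})$ satisfy
\[
\|F(x)-F(y)\|+\|G_0(x)-G_0(y)\|\le C_M\sum_j\big(1+\|x\|_{X_{\beta_j}}^{\rho_j}+\|y\|_{X_{\beta_j}}^{\rho_j}\big)\|x-y\|_{X_{\beta_j}}
\]
for every $M$ and all $x,y\in X_1$ with $\|x\|_{\Xtr},\|y\|_{\Xtr}\le M$.
\item The substitution operators $F\colon E\to\bF$ and $G\colon E\to\bG$, and the functional $\Phi\colon E\to\R$, are of class $C^3$.
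\end{enumerate}
\end{assumption}

This assumption is in force throughout Sections \ref{sec:skel} and \ref{sec:sharp}. Parts (1) and (2) are standard hypotheses of the local theory \cite{AV25}, and they allow the critical case. We say that the data are \emph{analytic} if the three maps in (3) are real analytic.

By reiteration, $\|x\|_{X_{\beta_j}}\lesssim\|x\|_{\Xtr}^{1-\theta_j}\|x\|_{X_1}^{\theta_j}$ with $\theta_j=1-\frac{(1-\beta_j)p}{1+\kappa}$. The condition in (2) says that $(1+\rho_j)\theta_j\le1$. Hence, uniformly in $t\le T$,
\begin{equation}\label{eq:emb}
\|u\|_{L^{p(1+\rho_j)}(0,t,w_\kappa;X_{\beta_j})}\lesssim\|u\|_{E_t}.
\end{equation}
If $\|u\|_{E_t},\|v\|_{E_t}\le M$ and $0\le s<t$, then H\"older's inequality gives
\begin{equation}\label{eq:lip}
\|\one_{(s,t)}(F(u)-F(v))\|_\bF+\|\one_{(s,t)}(G_0(u)-G_0(v))\|_\bG
\le C_M\sum_j\Big(\int_s^t\omega\Big)^{\frac{\rho_j}{p(1+\rho_j)}}\|u-v\|_{E_t}.
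\end{equation}
Here $\omega\ceqq w_\kappa\sum_j(1+\|u\|_{X_{\beta_j}}+\|v\|_{X_{\beta_j}})^{p(1+\rho_j)}$, and $\int_0^t\omega\le C_M$ by \eqref{eq:emb}. Consequently, $F$ and $G$ are bounded and Lipschitz on bounded subsets of $E_t$, uniformly in $t$. If $F$ and $G_0$ are finite sums of constants and of bounded multilinear maps on the spaces $X_{\beta_j}$, of degree at most $1+\rho_j$, then \eqref{eq:emb} shows that their substitution operators are continuous polynomials.

Let $S(t)=e^{-tA}$, $S*f=\int_0^\cdot S(\cdot-s)f(s)\dd s$ and $S\diamond g=\int_0^\cdot S(\cdot-s)g(s)\dd W(s)$. We use three known estimates, with a common constant $C_A$:
\begin{align}
\|S*f\|_E&\le C_A\|f\|_\bF,\label{eq:MR}\\
\|S*(gh)\|_E&\le C_A\|g\|_\bG\|h\|_\cH,\label{eq:TV}\\
\|S\diamond g\|_{L^p(\Omega;E)}&\le C_A\|g\|_{L^p(\Omega;\bG)}.\label{eq:SMR}
\end{align}
The first is maximal regularity \cite[Ch.\ 17]{HNVW3}. The second is the skeleton estimate of \cite[Cor.\ 3.13, Th.\ 4.3]{TV26}, applied to $gh\in L^r(0,T,w_{\kappa r/p};X_{1/2})$ with $\frac1r=\frac1p+\frac12$. The third is stochastic maximal regularity \cite{NVW12,AV20}, see also \cite[\S3]{AV25}. It holds for progressively measurable $g$, with the same constant on every filtered probability space.

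By localization, $S\diamond g\in E$ is defined for all progressively measurable $g$ with paths in $\bG$. Suppose that $\Q\sim\P$ and that $\tW=W-\int_0^\cdot\psi\dd s$ is a cylindrical Brownian motion under $\Q$, where $\psi$ is progressively measurable with paths in $\cH$. Writing $\tdia$ for convolution with respect to $\tW$, we have
\begin{equation}\label{eq:Gir}
S\diamond g=S\tdia g+S*(g\psi).
\end{equation}
Indeed, this is clear for elementary $g$, and both sides are continuous in probability.

For small $\eps$, stochastic maximal regularity persists under the perturbations $\eps B$ and $\eps^2F_1$. By \cite{AV22a,AV22b} (see \cite[\S4, \S5]{AV25}), equation \eqref{eq:SEE} then has a unique maximal solution $(u_\eps,\sigma_\eps)$. Almost surely, $\sigma_\eps>0$, $u_\eps\in E_t$ for $t<\sigma_\eps$, and
\begin{equation}\label{eq:blow}
\lim_{t\uparrow\sigma_\eps}\|u_\eps\|_{E_t}=\infty\quad\text{on }\{\sigma_\eps<\infty\}.
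\end{equation}

\subsection{Dependence on the control}
Define the $C^3$-map
\[
\cN\colon E\times\cH\to E,\qquad\cN(u,h)\ceqq S(\cdot)u_0+S*\big(F(u)+G(u)h\big).
\]
It is causal, so it also acts on each $E_t$. A solution of \eqref{eq:skel} is a fixed point of $\cN(\cdot,h)$. The next lemma uses the subdivision argument of \cite{TV26}.

\begin{lemma}[Stability]\label{lem:stab}
Let $t\in(0,T]$ and $\theta\in[0,1]$. If $u,v\in E_t$ and $h\in\cH$ have norm at most $M$, then
\[
\|u-v\|_{E_t}\le C_M\big\|u-v-\theta\big(\cN(u,h)-\cN(v,h)\big)\big\|_{E_t},
\]
where $C_M$ does not depend on $t$ or $\theta$.
\end{lemma}
\begin{proof}
Let $r$ be the function on the right. Choose $0=t_0<\dots<t_{n_0}=t$ and put $d_i\ceqq\|u-v\|_{E_{t_i}}$. If the integral of $\omega+\|h\|_U^2$ over each $(t_{i-1},t_i)$ is small enough, then \eqref{eq:lip}--\eqref{eq:TV} give
\[
\big\|S*\big(\one_{(t_{i-1},t_i)}[F(u)-F(v)+(G(u)-G(v))h]\big)\big\|_E\le\tfrac12d_i.
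\]
This can be arranged with $n_0$ depending only on $M$. By causality, $d_i\le\|r\|_{E_t}+\frac12\sum_{l\le i}d_l$. Induction gives $d_i\le2^i\|r\|_{E_t}$.
\end{proof}

In particular, \eqref{eq:skel} has at most one solution $u^h\in E$. Let $\cD$ be the set of $h\in\cH$ for which it has one.

\begin{proposition}\label{prop:skel}\
\begin{enumerate}[\rm (1)]
\item For $h\in\cD$, the operator $1-D_u\cN(u^h,h)$ has a bounded causal inverse $\cR_h$ on $E$.
\item The set $\cD$ is open, and $h\mapsto u^h$ is of class $C^3$. It is analytic if the data are.
\item If $h_j,h\in\cD$ and $h_j\to h$ weakly, then $u^{h_j}\to u^h$ in $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:stab} to $u^h+sw$ and $u^h$, divide by $s$, and let $s\to0$. This gives $\|w\|_{E_t}\le C\|w-\theta D_u\cN(u^h,h)w\|_{E_t}$ for all $t$ and $\theta$. Now (1) follows from the method of continuity, and (2) from the implicit function theorem.

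For (3), we claim that $S*(g(h-h_j))\to0$ in $E$ for every $g\in\bG$. By \eqref{eq:TV} and density, we may take $g=\one_{(s,t)}\,y\otimes x$ with $y\in U$ and $x\in X_1$. Then the convergence even holds in $C([0,T];X_1)$, because $S(\cdot)x$ is continuous in $X_1$ and the primitives of $(h-h_j,y)_U$ tend to zero uniformly. Taking $g=G(u^h)$, we find $r_j\ceqq u^h-\cN(u^h,h_j)\to0$. By Lemma \ref{lem:stab}, $\|u^{h_j}-u^h\|_{E_t}\le C\|r_j\|_E$ as long as $\|u^{h_j}\|_{E_t}\le\|u^h\|_E+1$. Since these norms are continuous in $t$, the estimate holds up to $t=T$ for large $j$.
\end{proof}

\subsection{The first and second variation}
Let $\varphi(h)\ceqq\Phi(u^h)$ for $h\in\cD$, and let $H_h\in\mathcal L(\cH)$ be its Hessian. Define a functional and a bilinear form on $E$ by
\[
\ell_h\ceqq D\Phi(u^h)\cR_h,\qquad\cQ_h\ceqq D^2\Phi(u^h)+\ell_hD_u^2\cN(u^h,h).
\]
The function $z_h(k)\ceqq\cR_hS*(G(u^h)k)$ solves the linearized skeleton equation. Differentiating $u^h=\cN(u^h,h)$ twice gives, with $z=z_h(k)$,
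\begin{equation}\label{eq:var}
(\nabla\varphi(h),k)=D\Phi(u^h)z,\qquad(H_hk,k)=\cQ_h(z,z)+2\ell_h\big(S*((DG(u^h)z)k)\big).
\end{equation}
The stochastic counterparts of these objects are
\begin{align*}
Z_h&\ceqq\cR_h\big(S\diamond G(u^h)\big),\\
Y_h&\ceqq\tfrac12\cQ_h(Z_h,Z_h)+\ell_h\big(S\diamond(DG(u^h)Z_h)\big)+\ell_h\big(S*F_1(u^h)\big).
\end{align*}
The process $Z_h$ is a centered Gaussian element of $E$. It is adapted since $\cR_h$ is causal. Put
\[
\mu_h\ceqq\E Y_h=\tfrac12\E\cQ_h(Z_h,Z_h)+\ell_h\big(S*F_1(u^h)\big).
\]

For a symmetric Hilbert--Schmidt operator $H=(H_{ij})$ on $\cH$, let
\[
I_2(H)=\sum_{i,j}H_{ij}\big(W(e_i)W(e_j)-\delta_{ij}\big)
\]
be its double Wiener integral, where $(e_i)$ is an orthonormal basis. If $\cS=1-H\ge0$ has eigenvalues $s_i$, its Carleman--Fredholm determinant is $\dett\cS=\prod_is_ie^{1-s_i}$. It is continuous in the Hilbert--Schmidt norm \cite[Ch.\ 9]{Si05}. We write $\dett'\cS$ for the same product with the factor of each zero eigenvalue replaced by $e$. If all $s_i$ are positive, diagonalization gives
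\begin{equation}\label{eq:gauss}
\E e^{I_2(H)/2}=\big(\dett(1-H)\big)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:chaos}
For $h\in\cD$, the operator $H_h$ is Hilbert--Schmidt, and
\[
D\Phi(u^h)Z_h=W(\nabla\varphi(h)),\qquad Y_h=\mu_h+\tfrac12I_2(H_h).
\]
The maps $h\mapsto\mu_h$ and $h\mapsto H_h$ are continuous, the latter in the Hilbert--Schmidt norm.
\end{lemma}
\begin{proof}
By \eqref{eq:SMR} and the equivalence of Gaussian moments, $h\mapsto Z_h$ is continuous into $L^r(\Omega;E)$ for all finite $r$. Using \eqref{eq:SMR} again, $h\mapsto Y_h$ is continuous into $L^2(\Omega)$.

For $k\in\cH$, let $\E_k$ denote expectation with the density $\exp(W(k)-\frac12\|k\|^2)$. By \eqref{eq:Gir}, $Z_h-z_h(k)$ has under this measure the original law of $Z_h$. Hence \eqref{eq:Gir} and \eqref{eq:var} yield
\[
\E_k[D\Phi(u^h)Z_h]=(\nabla\varphi(h),k),\qquad\E_kY_h=\mu_h+\tfrac12(H_hk,k).
\]
If $X\in L^2(\Omega,\mathscr F_T)$ has chaos expansion $\sum_nI_n(f_n)$, then $\E_kX=\sum_n(f_n,k^{\otimes n})$, see \cite[\S1.1]{Nu06}. Comparing homogeneous terms identifies both expansions and shows that $H_h\in\cH\otimes\cH$. Continuity follows from $\operatorname{Var}Y_h=\frac12\|H_h\|_{\rm HS}^2$, applied to differences.
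\end{proof}

\section{Sharp large deviations}\label{sec:sharp}

\subsection{Main result}
From now on, suppose that $0\in\cD$. Put
\[
I_*\ceqq\inf\{\tfrac12\|h\|^2:h\notin\cD\}\in(0,\infty],\qquad a_*\ceqq\sup\{\varphi(h):\tfrac12\|h\|^2<I_*\}.
\]
For $R<I_*$, the ball $\cK_R\ceqq\{\frac12\|h\|^2\le R\}$ lies in $\cD$, and $h\mapsto u^h$ is weakly continuous on it by Proposition \ref{prop:skel}. Let $a\in(\varphi(0),a_*)$. Then
\[
I(a)=\inf\{\tfrac12\|h\|^2:h\in\cD,\ \varphi(h)\ge a\}
\]
lies in $(0,I_*)$ and is attained. The set $\cM$ of minimizers is weakly compact and contained in a sphere, so it is norm compact. Clearly, $\varphi=a$ on $\cM$.

\begin{definition}
A level $a\in(\varphi(0),a_*)$ is \emph{regular} if $\nabla\varphi(h)\ne0$ for all $h\in\cM$.
\end{definition}

At a regular level, each $h\in\cM$ satisfies $h=\lambda_h\nabla\varphi(h)$ with $\lambda_h>0$. Its second variation is the nonnegative operator
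\[
\cS_h\ceqq\Pi_h(1-\lambda_hH_h)|_{h^\perp},
\]
where $\Pi_h$ is the orthogonal projection onto $h^\perp$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds and $0\in\cD$. Then almost every $a\in(\varphi(0),a_*)$ is regular. For every regular $a$, the following statements hold as $\eps\downarrow0$.
\begin{enumerate}[\rm (1)]
\item There are $n\ge1$ and a bounded open set $O\subset\R^n$ such that
\begin{equation}\label{eq:main}
\pe(a)=(1+o(1))\,\eps^{1-n}\int_Oc(\xi)\,e^{-J(\xi)/\eps^2}\dd\xi.
\end{equation}
The functions $J\in C^2(\overline O)$ and $c\in C(\overline O;(0,\infty))$ are given by \eqref{eq:J} and \eqref{eq:c}. The minimum of $J$ is $I(a)$, and it is attained on a subset of $O$ homeomorphic to $\cM$. In particular,
\[
\eps\lesssim\pe(a)\,e^{I(a)/\eps^2}\lesssim\eps^{1-n}.
\]
Moreover, $\P(\sigma_\eps\le T)=o(\pe(a))$.
\item If the data are analytic, there are $C>0$, a rational $\alpha\ge0$ and an integer $m\ge0$ with
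\[
\pe(a)=(C+o(1))\,\eps^{1-\alpha}|\log\eps|^me^{-I(a)/\eps^2}.
\]
\item If $\cM$ is a $C^2$-submanifold of $\cH$ of dimension $N\ge0$ and $\ker\cS_h=T_h\cM$ for all $h\in\cM$, then $\pe(a)=(C+o(1))\,\eps^{1-N}e^{-I(a)/\eps^2}$, where
\[
C=\frac1{(2\pi)^{\frac{N+1}2}\sqrt{2I(a)}}\int_\cM\frac{\exp\big(\lambda_h\mu_h-\frac{\lambda_h}{4I(a)}(H_hh,h)\big)}{\sqrt{\dett'\cS_h}}\dd\mathrm{vol}(h).
\]
For $N=0$ the integral is a finite sum.
\end{enumerate}
\end{theorem}

Part (3) is an infinite-dimensional form of Breitung's formula \cite{Br84}. Prefactors with zero modes and with Carleman--Fredholm determinants appear in \cite{SGG23} and \cite{SG25}, respectively.

\begin{remark}
Fractional powers and logarithms do occur in (2). Take $u_\eps=\eps W$ in finite dimensions, $T=1$, $a>0$ and $\Phi(u)=|u(1)|^2-\psi(u(1))$. A direct computation gives $(\alpha,m)=(\frac12,0)$ for $\psi(x)=x_1^4$ on $\R^2$, and $(\alpha,m)=(1,1)$ for $\psi(x)=x_1^2x_2^2$ on $\R^3$.
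\end{remark}

\subsection{Stochastic estimates}
The first lemma is a form of F\"ollmer's identity \cite{Fo85}.

\begin{lemma}\label{lem:entropy}
Let $\mathsf A\in\mathscr F_T$ have positive probability and let $\theta\in(0,1)$. There are $\Q\sim\P$ and a progressively measurable $\psi$ such that $\tW=W-\int_0^\cdot\psi\dd s$ is a cylindrical Brownian motion under $\Q$, and
\[
\Q(\mathsf A)\ge1-\theta,\qquad\tfrac12\E_\Q\|\psi\|_\cH^2\le-\log\P(\mathsf A).
\]
\end{lemma}
\begin{proof}
Let $\Q$ have density $D=\theta+(1-\theta)\one_{\mathsf A}/\P(\mathsf A)$, so that $\theta\le D\le1/\P(\mathsf A)$. By martingale representation, $D_t=\E[D|\mathscr F_t]$ satisfies $\mathrm dD_t=D_t(\psi,\mathrm dW)$ for some $\psi$. By Girsanov's theorem and It\^o's formula, $\tW$ is a Brownian motion under $\Q$ and
\[
\log D_t=\int_0^t(\psi,\mathrm d\tW)+\frac12\int_0^t\|\psi\|_U^2\dd s.
\]
Take $\Q$-expectations along a localizing sequence.
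\end{proof}

\begin{lemma}[Gaussian tails]\label{lem:tail}
Let $g$ be progressively measurable with paths in $\bG$. For $b>0$ and $s\ge1$,
\[
\P\big(\|S\diamond g\|_E>5C_Abs,\ \|g\|_\bG\le b\big)\le e^{-s^2}.
\]
\end{lemma}
\begin{proof}
By scaling and stopping, we may assume that $b=1$ and $\|g\|_\bG\le1$ almost surely. Suppose that the event has probability greater than $e^{-s^2}$, and apply Lemma \ref{lem:entropy} with $\theta=\frac12$. By \eqref{eq:Gir}, \eqref{eq:SMR} and \eqref{eq:TV},
\[
\tfrac52C_As\le\E_\Q\|S\diamond g\|_E\le C_A+C_A\E_\Q\|\psi\|_\cH\le(1+\sqrt2)C_As,
\]
which is impossible.
\end{proof}

Suppose that $\Q\sim\P$ and that $\tW=W-\eps^{-1}\int_0^\cdot h\dd s$ is a Brownian motion under $\Q$. Let $\tau\le T$ be a stopping time with $\tau<\sigma_\eps$. By the mild formulation of \eqref{eq:SEE} and \eqref{eq:Gir}, on $[0,\tau]$ we have
\begin{equation}\label{eq:contr}
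u_\eps=\cN(u_\eps,h)+r,\qquad r\ceqq\eps\,S\tdia\big(\one_{[0,\tau]}G(u_\eps)\big)+\eps^2S*\big(\one_{[0,\tau]}F_1(u_\eps)\big).
\end{equation}

To localize near the instantons we need a large deviation upper bound. It follows from the usual control argument \cite{BD}, which we include for completeness.

\begin{lemma}\label{lem:upper}
Let $0<R<I_*$ and $\eta>0$, and let $P$ be an orthogonal projection of finite rank. Let $\mathsf A_\eps$ be the event that either $\sigma_\eps\le T$, or $\|u_\eps-u^h\|_E+\|\eps PW-Ph\|\ge\eta$ for all $h\in\cK_R$. Then $\limsup_{\eps\downarrow0}\eps^2\log\P(\mathsf A_\eps)\le-R$.
\end{lemma}
\begin{proof}
Otherwise, $\P(\mathsf A_\eps)\ge e^{-R'/\eps^2}$ along a sequence $\eps\downarrow0$, for some $R'\in(0,R)$. Apply Lemma \ref{lem:entropy} with $2\theta=1-R'/R$, and put $h=\eps\psi$. Since $\frac12\E_\Q\|h\|^2\le R'$, Markov's inequality gives $\Q(\mathsf A_\eps\cap\{h\in\cK_R\})\ge\theta$.

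Let $M=1+\max_{k\in\cK_R}\|u^k\|_E$. Let $\tau$ be the first time at which $\|u_\eps\|_{E_t}$ reaches $M$, with $\tau=T$ if this does not happen on $[0,T]$. Then $\tau<\sigma_\eps$ by \eqref{eq:blow}, and $\E_\Q\|r\|_E\le C\eps$ in \eqref{eq:contr}. On $\{h\in\cK_R\}$, Lemma \ref{lem:stab} gives $\|u_\eps-u^h\|_{E_\tau}\le C\|r\|_E$. If the right-hand side is less than $1$, then $\tau=T<\sigma_\eps$. Since also $\eps PW-Ph=\eps P\tW$, we obtain $\Q(\mathsf A_\eps\cap\{h\in\cK_R\})\to0$, a contradiction.
\end{proof}

For deterministic $h\in\cD$, let $\Q$ have density $\exp(W(h)/\eps-\|h\|^2/2\eps^2)$. Then $\tW=W-\eps^{-1}\int_0^\cdot h\dd s$ is a Brownian motion under $\Q$ and generates the same filtration as $W$. So the preceding lemmas apply to $(\Q,\tW)$. Let $Z$ and $Y$ be the variables $Z_h$ and $Y_h$ built from $\tW$. On the event
\[
\Omega_\delta(h)\ceqq\{\sigma_\eps>T,\ \|u_\eps-u^h\|_E<\delta\}
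\]
we define a remainder $\Delta$ by
\begin{equation}\label{eq:taylor}
\Phi(u_\eps)=\varphi(h)+\eps\,\tW(\nabla\varphi(h))+\eps^2(Y+\Delta).
\end{equation}

\begin{proposition}[Taylor remainder]\label{prop:taylor}
For each compact set $\mathcal C\subset\cD$ there are $\delta_0,C>0$ such that for all $h\in\mathcal C$, $\delta\le\delta_0$, $\eps\le\delta/C$ and $s\ge1$,
\[
\Q(\Omega_\delta(h))\ge1-e^{-\delta^2/(C\eps)^2},\qquad
\Q\big(\Omega_\delta(h),\ |\Delta|>C\min\{\eps s,\delta\}\,s^2\big)\le4e^{-s^2}.
\]
\end{proposition}
\begin{proof}
Choose $\delta_0\le1$ such that the derivatives up to order three of $\cN(\cdot,h)$, $G$ and $\Phi$ are bounded on the $\delta_0$-ball around $u^h$, uniformly in $h\in\mathcal C$. Implicit constants below do not depend on $h$, $\delta$, $\eps$ or $s$.

Let $v=u_\eps-u^h$. Let $\tau$ be the first time at which $\|v\|_{E_t}$ reaches $\delta$, again with $\tau=T$ otherwise. Then $\tau<\sigma_\eps$, and $\Omega_\delta(h)=\{\|v\|_{E_\tau}<\delta\}$. Put
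\[
g_1\ceqq\one_{[0,\tau]}G(u_\eps),\qquad g_2\ceqq g_1-G(u^h),\qquad g_3\ceqq g_2-\eps\,DG(u^h)Z.
\]
We apply Lemma \ref{lem:tail} four times, each time discarding an event of probability at most $e^{-s^2}$.

Since $\|G(u^h)\|_\bG+\|g_1\|_\bG\lesssim1$, the first two applications give $\|Z\|_E\lesssim s$ and $\|S\tdia g_1\|_E\lesssim s$. By \eqref{eq:contr} and Lemma \ref{lem:stab}, the latter bound implies $\|v\|_{E_\tau}\lesssim\eps s$. Taking $s$ to be a small multiple of $\delta/\eps$ proves the first assertion.

From now on we work on $\Omega_\delta(h)$ and put $s_*\ceqq\min\{s,\delta/\eps\}\ge1$. Then $\|v\|_E\lesssim\eps s_*$, and so $\|g_2\|_\bG\lesssim\eps s_*$. The third application gives $\|S\tdia g_2\|_E\lesssim\eps s_*s$. By \eqref{eq:contr} and Taylor's formula,
\begin{equation}\label{eq:v}
v-\eps Z=\cR_h\Big[\tfrac12D_u^2\cN(u^h,h)(v,v)+O(\|v\|_E^3)+\eps\,S\tdia g_2+\eps^2S*F_1(u_\eps)\Big].
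\end{equation}
Hence $\|v-\eps Z\|_E\lesssim\eps^2s_*s$, and therefore
\[
\|g_3\|_\bG\lesssim\|v\|_E^2+\|v-\eps Z\|_E\lesssim\eps^2s_*s.
\]
The fourth application gives $\|S\tdia g_3\|_E\lesssim\eps^2s_*s^2$.

Finally, expand $\Phi(u^h+v)$ to second order, insert \eqref{eq:v} in the linear term, and use Lemma \ref{lem:chaos}. Comparison with \eqref{eq:taylor} gives
\[
\eps^2\Delta=\tfrac12\cQ_h(v-\eps Z,v+\eps Z)+\eps\,\ell_h(S\tdia g_3)+O\big(\eps^2\|v\|_E+\|v\|_E^3\big)=O(\eps^3s_*s^2).
\]
Since $\eps s_*=\min\{\eps s,\delta\}$, this is the second assertion.
\end{proof}

\subsection{Reduction to finitely many dimensions}
Fix a regular level $a$ and write $I=I(a)$. Given $K>0$ and an orthogonal projection $P$ of rank $n$, we identify $P\cH$ with $\R^n$. For $\xi\in\R^n$, put
\begin{equation}\label{eq:J}
\Lambda_\xi(k)\ceqq\tfrac12\|k\|^2+\tfrac K2\|Pk-\xi\|^2,\qquad J(\xi)\ceqq\inf\{\Lambda_\xi(k):k\in\cD,\ \varphi(k)\ge a\}.
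\end{equation}

\begin{lemma}\label{lem:red}
One can choose $K$, $P$ and a bounded open set $O\supset P\cM$ such that $P$ is injective on $\cM$ and the following holds for all $\xi$ in a neighborhood of $\overline O$. The infimum in \eqref{eq:J} is attained at a unique point $h=h(\xi)$, and there is $\lambda=\lambda(\xi)>0$ with
\begin{equation}\label{eq:KKT}
h+K(Ph-\xi)=\lambda\nabla\varphi(h)\ne0,\qquad\varphi(h)=a,\qquad\lambda H_h-KP\le\tfrac34.
\end{equation}
The functions $h$, $\lambda$ and $J$ are of class $C^2$, and analytic if the data are. Moreover, $J\ge I$ with equality exactly on $P\cM$, and $h(Pk)=k$ for $k\in\cM$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:chaos}, $\{\lambda_kH_k:k\in\cM\}$ is a compact set of compact operators. Hence there is a projection $P_0\ne0$ of finite rank with $\lambda_k\|H_k-P_0H_kP_0\|\le\frac12$ on $\cM$. With $K=1+\max_\cM\lambda_k\|H_k\|$ we get $\lambda_kH_k-KP_0\le\frac12$. By compactness, there is $\varrho>0$ such that for every $k\in\cM$ the closed ball $B_k$ of radius $\varrho$ around $k$ lies in $\cD$, and
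\[
\lambda H_h-KP_0\le\tfrac34\qquad\text{if }h\in B_k\text{ and }|\lambda-\lambda_k|\le\varrho.
\]
Choose $P\ge P_0$ of finite rank with $\|k-Pk\|\le\varrho/2$ on $\cM$.

For such $\lambda$, the function $\Lambda_\xi-\lambda(\varphi-a)$ is strictly convex on $B_k$. Therefore:
\begin{itemize}
\item[$(*)$] If $h\in B_k$ and $\lambda>0$ with $|\lambda-\lambda_k|\le\varrho$ solve the two equations in \eqref{eq:KKT}, then $h$ is the only minimizer of $\Lambda_\xi$ on $B_k\cap\{\varphi\ge a\}$.
\end{itemize}
The pair $(k,\lambda_k)$ is such a solution for $\xi=Pk$. If $k'\in\cM$ and $Pk'=Pk$, then $k'\in B_k$ and $\Lambda_{Pk}(k')=\Lambda_{Pk}(k)$. Thus $k'=k$, and $P$ is injective on $\cM$.

The derivative of the two equations with respect to $(h,\lambda)$ at $(k,\lambda_k)$ is
\[
(h',\lambda')\mapsto\big((1+KP-\lambda_kH_k)h'-\lambda'\nabla\varphi(k),\ (\nabla\varphi(k),h')\big).
\]
It is invertible, since $1+KP-\lambda_kH_k\ge\frac12$ and $\nabla\varphi(k)\ne0$. The implicit function theorem gives a $C^2$ solution $(h(\xi),\lambda(\xi))$ for $\xi$ near $Pk$, which is analytic if the data are.

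It remains to identify $h(\xi)$ with the global minimizer. Let $\xi_j\to Pk$. Since $J(\xi_j)\le\Lambda_{\xi_j}(k)\to I<I_*$, global minimizers $h_j$ exist for large $j$ by weak compactness. Any weak limit point $h$ satisfies $\varphi(h)\ge a$ and $\Lambda_{Pk}(h)\le I$. Hence $h\in\cM$ and $Ph=Pk$, that is, $h=k$. As $\limsup_j\|h_j\|\le\|k\|$, the convergence is strong. Thus $h_j\in B_k$ eventually, and $h_j=h(\xi_j)$ by $(*)$.

By uniqueness, the local solutions agree on overlaps, and we take for $O$ a small neighborhood of $P\cM$. The last assertion is immediate from \eqref{eq:J}.
\end{proof}

For $\xi\in\overline O$, let $h$ and $\lambda$ be as in the lemma. Put $\mathsf e\ceqq\nabla\varphi(h)/\|\nabla\varphi(h)\|$, let $\Pi$ be the orthogonal projection onto $\mathsf e^\perp$, and let
\[
\cT\ceqq\Pi(1-\lambda H_h+KP)|_{\mathsf e^\perp}\ge\tfrac14.
\]
By Lemma \ref{lem:chaos}, the following function is continuous and positive on $\overline O$:
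\begin{equation}\label{eq:c}
c(\xi)\ceqq\Big(\frac K{2\pi}\Big)^{n/2}\,\frac{\exp\big(\lambda\mu_h-\frac\lambda2(H_h\mathsf e,\mathsf e)-\frac K2\tr(\Pi P\Pi)\big)}{\sqrt{2\pi}\,\lambda\|\nabla\varphi(h)\|\,\sqrt{\dett\cT}}.
\end{equation}
We also introduce the random probability density on $\R^n$
\[
\chi_\eps(\xi)\ceqq\Big(\frac K{2\pi\eps^2}\Big)^{n/2}\exp\Big(-\frac K{2\eps^2}\|\xi-\eps PW\|^2\Big).
\]

\begin{proposition}\label{prop:laplace}
There is $\delta>0$ such that, uniformly in $\xi\in\overline O$,
\[
q_\eps(\xi)\ceqq\E\big[\chi_\eps(\xi);\ \Omega_\delta(h(\xi)),\ \Phi(u_\eps)\ge a\big]=(1+o(1))\,\eps^{1-n}c(\xi)\,e^{-J(\xi)/\eps^2}.
\]
\end{proposition}
\begin{proof}
All estimates below are uniform in $\xi$. We use Proposition \ref{prop:taylor} with $\mathcal C=h(\overline O)$.

{\em Step 1 (change of measure).}
Put $\nu\ceqq\tW(\mathsf e)$ and $\gamma\ceqq\lambda\|\nabla\varphi(h)\|$. We have
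\[
\frac{\mathrm d\P}{\mathrm d\Q}=\exp\Big(-\frac{\tW(h)}\eps-\frac{\|h\|^2}{2\eps^2}\Big),\qquad\eps PW=Ph+\eps P\tW.
\]
By \eqref{eq:KKT} and \eqref{eq:taylor}, $q_\eps(\xi)=(K/2\pi\eps^2)^{n/2}e^{-J(\xi)/\eps^2}\,\E_\Q V$, where
\[
V\ceqq\exp\Big(-\frac{\gamma\nu}\eps-\frac K2\|P\tW\|^2\Big)\one_{\Omega_\delta(h)}\one_{\{\gamma\nu/\eps+\lambda(Y+\Delta)\ge0\}}.
\]

{\em Step 2 (integrability).}
We have $V\le e^{\Gamma+\lambda|\Delta|}\one_{\Omega_\delta(h)}$, where, by Lemma \ref{lem:chaos},
\[
\Gamma\ceqq\lambda Y-\tfrac K2\|P\tW\|^2=\lambda\mu_h-\tfrac{Kn}2+\tfrac12I_2(\lambda H_h-KP).
\]
Here $I_2$ is taken with respect to $\tW$. By \eqref{eq:gauss} and \eqref{eq:KKT}, $e^\Gamma$ is bounded in $L^{5/4}(\Q)$. By Proposition \ref{prop:taylor}, $\E_\Q[e^{|\Delta|/(2C\delta)};\Omega_\delta(h)]$ is bounded. We fix $\delta$ so small that H\"older's inequality bounds $V$ in $L^{9/8}(\Q)$.

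Call an event \emph{negligible} if its $\Q$-probability is $O(\eps^{10})$. Such an event contributes $o(\eps)$ to the expectation of any variable that is bounded in $L^{9/8}(\Q)$.

{\em Step 3 (separating the normal direction).}
The process $W'(k)\ceqq\tW(\Pi k)$ is independent of $\nu$. We have $P\tW=PW'+\nu P\mathsf e$ and
\[
Y=Y'+\nu Y''+\tfrac12(H_h\mathsf e,\mathsf e)\nu^2,
\]
where
\[
Y'\ceqq\mu_h-\tfrac12(H_h\mathsf e,\mathsf e)+\tfrac12I_2(\Pi H_h\Pi),\qquad Y''\ceqq W'(H_h\mathsf e).
\]
Put $\Gamma'\ceqq\lambda Y'-\frac K2\|PW'\|^2$. As in Step 2, $e^{\Gamma'}$ is bounded in $L^{5/4}(\Q)$, and \eqref{eq:gauss} gives
\begin{equation}\label{eq:Gamma}
\E_\Q e^{\Gamma'}=\exp\big(\lambda\mu_h-\tfrac\lambda2(H_h\mathsf e,\mathsf e)-\tfrac K2\tr(\Pi P\Pi)\big)\,(\dett\cT)^{-1/2}.
\end{equation}
Consider the events
\[
\mathsf E\ceqq\{|Y'|,|Y''|,\|PW'\|\le\eps^{-1/4}\},\qquad\mathsf E'\ceqq\Omega_\delta(h)\cap\{|\Delta|\le\eps^{1/4},\ |\nu|\le\eps^{-1/8}\}.
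\]
Their complements are negligible. Indeed, variables in a fixed sum of Wiener chaoses have equivalent moments, and Proposition \ref{prop:taylor} applies with $s$ a small multiple of $\eps^{-1/4}$.

On $\mathsf E\cap\mathsf E'$ we have $|Y+\Delta|\lesssim\eps^{-3/8}$. So for small $\eps$, $V=0$ if $\nu<-\sqrt\eps$, while $V\le e^{-\gamma/\sqrt\eps}$ if $\nu>\sqrt\eps$. If $|\nu|\le\sqrt\eps$, then
\[
\lambda|Y+\Delta-Y'|+\tfrac K2\big|\|P\tW\|^2-\|PW'\|^2\big|\le\eta_\eps\ceqq C\eps^{1/4}.
\]
Thus $e^{-\eta_\eps}V_-\le V\le e^{\eta_\eps}V_++e^{-\gamma/\sqrt\eps}$ on $\mathsf E\cap\mathsf E'$, where
\[
V_\pm\ceqq\exp\Big(-\frac{\gamma\nu}\eps-\frac K2\|PW'\|^2\Big)\one_{\mathsf E}\,\one_{\{|\nu|\le\sqrt\eps,\ \gamma\nu/\eps+\lambda Y'\pm\eta_\eps\ge0\}}\le e^{\Gamma'+\eta_\eps}.
\]

{\em Step 4 (integration).}
The event $\mathsf E$ is independent of $\nu$. On $\mathsf E$, the constraint on $\nu$ in $V_\pm$ is the interval from $-\eps(\lambda Y'\pm\eta_\eps)/\gamma$ to $\sqrt\eps$. The density of $\nu$ on this interval is $(2\pi)^{-1/2}(1+o(1))$. Integrating over $\nu$ first, we obtain
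\[
\E_\Q V_\pm=\frac\eps{\gamma\sqrt{2\pi}}\big(\E_\Q[e^{\Gamma'};\mathsf E]+o(1)\big)=\frac\eps{\gamma\sqrt{2\pi}}\big(\E_\Q e^{\Gamma'}+o(1)\big).
\]
By Steps 2 and 3, $\E_\Q V$ has the same asymptotics. Step 1 and \eqref{eq:Gamma} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
{\em Step 1 (almost every level is regular).}
Suppose that $\nabla\varphi(h)=0$ for an instanton $h$ at level $a$. Then $\varphi((1-t)h)\ge a-Ct^2$ for small $t>0$. Hence $I(a-Ct^2)\le(1-t)^2I(a)$, and $I$ has no finite derivative at $a$. Since $I$ is monotone, such levels form a null set.

{\em Step 2 (proof of {\rm(1)}).}
Let $a$ be regular, and let $\delta$ be as in Proposition \ref{prop:laplace}. Choose $\eta\in(0,\delta/2)$ such that $k\in\cM$ and $\|\xi-Pk\|\le2\eta$ imply $\xi\in O$ and $\|u^{h(\xi)}-u^k\|_E<\delta/2$. Put $\mathsf A_\eps=\{\sigma_\eps>T,\ \Phi(u_\eps)\ge a\}$. Let $\mathsf B_\eps\subset\mathsf A_\eps$ be the event that, in addition,
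\[
\|u_\eps-u^k\|_E+\|\eps PW-Pk\|<\eta\quad\text{for some }k\in\cM.
\]

On $\mathsf B_\eps$, each $\xi$ with $\|\xi-\eps PW\|\le\eta$ lies in $O$, and $\Omega_\delta(h(\xi))$ occurs for it. The mass of this ball under $\chi_\eps$ is deterministic and tends to one. By Fubini's theorem,
\begin{equation}\label{eq:sandwich}
(1-o(1))\,\P(\mathsf B_\eps)\le\int_Oq_\eps(\xi)\dd\xi\le\P(\mathsf A_\eps).
\end{equation}

We claim that there are $R\in(I,I_*)$ and $\eta'>0$ with the following property. If $\Phi(w)\ge a$ and $(w,\zeta)\in E\times\R^n$ is within distance $\eta'$ of $\{(u^k,Pk):k\in\cK_R\}$, then it is within distance less than $\eta$ of $\{(u^k,Pk):k\in\cM\}$. If not, there are counterexamples $(w_j,\zeta_j,k_j)$ with $R_j\downarrow I$, $\eta_j'\downarrow0$ and $k_j\to k$ weakly. By Proposition \ref{prop:skel}(3), $(w_j,\zeta_j)\to(u^k,Pk)$. Hence $\varphi(k)\ge a$ and $k\in\cM$, a contradiction.

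By the claim and Lemma \ref{lem:upper}, there is $R'>I$ such that, for small $\eps$,
\[
\P(\mathsf A_\eps\setminus\mathsf B_\eps)+\P(\sigma_\eps\le T)\le e^{-R'/\eps^2}.
\]
On the other hand, $J$ is of class $C^2$ and attains its minimum $I$ in $O$. Thus
\[
\eps^ne^{-I/\eps^2}\lesssim\int_Oc\,e^{-J/\eps^2}\dd\xi\lesssim e^{-I/\eps^2}.
\]
Now (1) follows from \eqref{eq:sandwich} and Proposition \ref{prop:laplace}.

{\em Step 3 (proof of {\rm(2)}).}
We use the following consequence of Hironaka's resolution of singularities (see \cite[Ch.\ 7]{AGV}, \cite{Lin17} and \cite[Ch.\ 4, 7]{Wa09}). Let $f\ge0$ be real analytic on an open set $O\subset\R^n$, with nonempty compact zero set. Let $0\le\phi\in C_c^\infty(O)$ be positive on that set. Then
\[
\int\phi\,e^{-tf}\dd\xi\sim C_\phi\,t^{-\theta}(\log t)^m\qquad(t\to\infty),
\]
with $C_\phi>0$, a positive rational $\theta$ and an integer $m\ge0$.

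Apply this to $f=J-I$ and $t=\eps^{-2}$. The exponents do not depend on $\phi$, since any two admissible $\phi$ are comparable near $P\cM$. Near $P\cM$, the function $c$ lies between two such $\phi$ whose ratio is arbitrarily close to one. The rest of $O$ contributes an exponentially smaller amount. So the same asymptotics hold with $c$ in place of $\phi$. This proves (2) with $\alpha=n-2\theta$, and $\alpha\ge0$ by the lower bound in (1).

{\em Step 4 (proof of {\rm(3)}).}
Let $h\in\cM$ and $\xi=Ph$. Then $\mathsf e=h/\sqrt{2I}$, $\lambda\|\nabla\varphi(h)\|=\sqrt{2I}$ and $\cT=\cS+K\Pi P\Pi$, where $\cS=\cS_h$. From \eqref{eq:KKT} we get $\nabla J(\xi)=K(\xi-Ph(\xi))$ and $Dh(\xi)\zeta=K\cT^{-1}\Pi\zeta$.

Let $\Pi_0$ be the orthogonal projection onto $\ker\cS$. For $t\ge0$, put $\cS(t)=\cS+t\Pi_0$ and $\cT(t)=\cT+t\Pi_0$. Define an operator on $\R^n$ by $\mathcal J(t)=K-K^2P\cT(t)^{-1}\Pi$. Then $\mathcal J(0)=D^2J(\xi)$, and
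\begin{equation}\label{eq:min}
(\mathcal J(t)\zeta,\zeta)=\min_{k\perp h}\big[(\cS(t)k,k)+K\|Pk-\zeta\|^2\big].
\end{equation}
Since $\cT\ge\frac14$, the map $P$ is injective on $\ker\cS=T_h\cM$. Let $j_h$ be its Jacobian on this space. Thus $P\cM$ is a compact submanifold of $\R^n$, and by \eqref{eq:min} its tangent space at $\xi$ is $\ker D^2J(\xi)$. Write $\det'$ for the product of the nonzero eigenvalues. The finite-dimensional Laplace method along $P\cM$ gives
\begin{equation}\label{eq:MB}
\int_Oc\,e^{-(J-I)/\eps^2}\dd\xi\sim(2\pi\eps^2)^{\frac{n-N}2}\int_\cM\frac{c(Ph)\,j_h}{\sqrt{\det'D^2J(Ph)}}\dd\mathrm{vol}(h).
\end{equation}

To evaluate the integrand, we compute $\det\mathcal J(t)$ as $t\downarrow0$ in two ways. For $k\in\ker\cS$, formula \eqref{eq:min} gives $(\mathcal J'(0)Pk,Pk)=\|k\|^2$. Hence
\[
\det\mathcal J(t)=t^N\big(j_h^{-2}\det{}'D^2J(\xi)+o(1)\big).
\]
On the other hand, $\cT(t)-\cS(t)=K\Pi P\Pi$ has finite rank. The identity $\det(1-XY)=\det(1-YX)$ and the product rule for $\dett$ \cite[Ch.\ 9]{Si05} give
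\[
\det\mathcal J(t)=K^n\det\big(\cT(t)^{-1}\cS(t)\big)=K^ne^{-K\tr(\Pi P\Pi)}\,\frac{\dett\cS(t)}{\dett\cT(t)}.
\]
Since $\dett\cS(t)=t^N(\dett'\cS+o(1))$, comparison of the two expressions yields
\[
\det{}'D^2J(\xi)=j_h^2K^ne^{-K\tr(\Pi P\Pi)}\,\frac{\dett'\cS}{\dett\cT}.
\]
By \eqref{eq:c}, the integrand in \eqref{eq:MB} therefore equals
\[
\frac{\exp\big(\lambda_h\mu_h-\frac{\lambda_h}{4I}(H_hh,h)\big)}{(2\pi)^{\frac{n+1}2}\sqrt{2I}\,\sqrt{\dett'\cS_h}}.
\]
Together with \eqref{eq:main}, this proves (3).
\end{proof}

\section{Application to the Navier--Stokes equations}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
Take $p=q=2$, $\kappa=0$, $U=\ell^2$, $X_0=\bH^{d/2-2}$ and $A=1-\Delta$. Then $X_1=\bH^{d/2}$ and $\Xtr=X_{1/2}=\bH^{d/2-1}$. Put
\[
F(u)=u+f-\mathbf P\operatorname{div}(u\otimes u),\qquad F_1=0,\qquad Bu=\big(\mathbf P[(b_k\cdot\nabla)u]\big)_k,\qquad G_0=(g_k)_k.
\]
The Sobolev product estimate gives
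\[
\|\mathbf P\operatorname{div}(u\otimes v)\|_{X_0}\lesssim\|u\otimes v\|_{H^{d/2-1}}\lesssim\|u\|_{H^{(d-1)/2}}\|v\|_{H^{(d-1)/2}}\eqsim\|u\|_{X_{3/4}}\|v\|_{X_{3/4}}.
\]
So $F$ satisfies Assumption \ref{ass}(2) with the critical pair $\rho=1$, $\beta=\frac34$. Multiplication by $(b_k)$ maps $H^{d/2-1}$ into $\ell^2(H^{d/2-1})$; for $d=3$ this follows by interpolation between $L^2$ and $H^1$. Hence $B\in\mathcal L(X_1,\gamma(U,X_{1/2}))$. The substitution operators are continuous polynomials, so the data are analytic.

We have $0\in\cD$, by hypothesis if $d=3$ and by the classical theory if $d=2$. Thus $I_*>0$, and Theorem \ref{thm:main}(2) gives the asymptotics.

It remains to show that $\cD=\cH$ if $d=2$, which is also contained in \cite{TV24}. For $h\in\cD$, the energy identity and Young's inequality give
\[
\frac{\mathrm d}{\mathrm dt}\|u^h\|_{L^2}^2+\|\nabla u^h\|_{L^2}^2\le C\big(1+\|h(t)\|_{\ell^2}^2\big)\big(1+\|u^h\|_{L^2}^2\big).
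\]
By Gronwall's lemma, $h\mapsto u^h$ is bounded on bounded subsets of $\cD$. By Lemma \ref{lem:stab} and \eqref{eq:TV}, it is Lipschitz on these sets. Therefore $\cD$ is closed. Since it is also open and nonempty, $\cD=\cH$.
\end{proof}

\begin{remark}
If $(b_k)\in W^{1,\infty}(\mathbb T^d;\ell^2(\R^d))$, then Theorem \ref{thm:NS} also holds for the Stratonovich form of \eqref{eq:NS}. Indeed, with $B_ku=\mathbf P[(b_k\cdot\nabla)u]$, the correction $F_1(u)=\frac12\sum_kB_k(B_ku+g_k)$ is a continuous affine map from $X_1$ to $X_0$. It enters \eqref{eq:main} only through $\mu_h$. So it leaves $I(a)$, $\alpha$ and $m$ unchanged and affects only the constant $C$.
\end{remark}

\end{document}
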